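\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Painter}{\textsf{Painter}}
\newcommand{\Inp}{\textsf{Input}}
\newcommand{\EXPTIME}{\textsf{EXPTIME}}
\newcommand{\PTIME}{\textsf{PTIME}}
\newcommand{\goes}[1]{\xrightarrow{#1}}
\newcommand{\jumps}[1]{\overset{#1}{\Longrightarrow}}

\title{Boolean combinations of deterministic languages\\ of finite and infinite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

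\maketitle

\begin{abstract}
We prove that one can decide whether a regular tree language is a Boolean combination of deterministic top-down languages, and whether it is a finite union of such languages. The first question has been open for several decades, already over finite trees. Both problems are \EXPTIME-complete for nondeterministic parity automata over finite and infinite trees, and in \PTIME{} for deterministic bottom-up automata over finite trees. The proof colours a graph of conflicting tree positions, and uses a game with an $\omega$-regular winning condition to turn the colouring into a finite automaton.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{membership problem} for a class of languages asks whether a given regular language belongs to the class. For trees, one of the oldest classes with a decidable membership problem is that of \emph{deterministic} languages, i.e., those recognised by deterministic top-down automata. Such a language consists of the trees all of whose paths satisfy a fixed regular property. Over finite trees, decidability is due to Vir\'agh~\cite{Viragh} (cf.~\cite{GS}), and polynomial time suffices when the input is a deterministic bottom-up automaton~\cite{MS}. Over infinite trees, Niwi\'nski and Walukiewicz showed that the problem is \EXPTIME-complete~\cite{NW}.

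Deterministic languages are closed neither under union nor under complement. Even the finite language $\{f(a,b),f(b,a)\}$ is not deterministic. This leads to their \emph{Boolean closure}, which expresses exactly the statements about the presence and absence of paths with regular properties. Jurvanen began the study of this class in 1992 and showed that it does not contain all regular languages~\cite{Jurvanen}. Its membership problem has remained unsolved. L\"oding and Thomas~\cite{LT} describe it as a major problem, open for several decades. They prove the strongest result known to us: for a \emph{given} number $k$, it is decidable whether a regular language of finite trees is a Boolean combination of $k$ deterministic languages. They ask for a computable bound on $k$, and for a characterisation by forbidden patterns in a bottom-up automaton. For the smaller class of \emph{finite unions} of deterministic languages, decidability was claimed in~\cite{LM}. However, L\"oding and Thomas report that a lemma of that paper is invalid, and they regard this problem as open too.

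In this work we solve both problems, for finite as well as infinite trees.

\begin{theorem}
\label{thm:main}
It is decidable whether a regular language of finite or infinite trees is a Boolean combination, resp., a finite union, of deterministic languages. If it is, such a representation can be computed. Both problems are \EXPTIME-complete for nondeterministic parity automata, with hardness already for languages of finite trees. Both are in \PTIME{} for languages of finite trees given by deterministic bottom-up automata.
\end{theorem}

One step of our proof adapts the method of Clemente and Skrzypczak~\cite{CS} for deterministic separability. There, one player simulates the unknown top-down automaton along a single branch chosen by the opponent. She deals with the rest of the tree by playing \emph{selectors}, which assign a direction to each transition of a nondeterministic automaton that has to be refuted. The winning condition is $\omega$-regular, so she can win with finite memory if she can win at all, and this memory is the desired automaton.

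Used directly, such a game needs one selector for each member of the Boolean combination, and we do not know how many there are. We use it instead to synthesise a single auxiliary automaton. Say that two positions are in \emph{conflict} if membership in the language can be changed by swapping the subtrees at these positions, or by repeating the context between them. The auxiliary automaton, called a \emph{guard}, has to reach different states at conflicting positions. The proof has three parts.
\begin{itemize}
\item The conflict graph has bounded rank-width, so finitely many colours suffice for it unless it has arbitrarily large cliques. Large cliques are witnessed by a pattern that can be found in polynomial time.
\item A game with selectors turns an arbitrary finite colouring into a guard.
\item The guard splits all trees into finitely many regular classes, and the language is a Boolean combination of their path closures. For finite trees this needs no further assumption. For infinite trees it needs two more conditions, both necessary and decidable.
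\end{itemize}
Over finite trees this gives the forbidden pattern and the computable bound asked for in~\cite{LT}. We do not optimise the size of the resulting Boolean combination, and we leave open the separability problem for the two classes.

\subparagraph{Related works.}
The Boolean closure has been characterised by automata models in~\cite{BojPhD,LT}, but these descriptions do not give a decision procedure. Over infinite trees, membership is also known to be decidable for game languages~\cite{FMS,CS} and for Boolean combinations of open sets~\cite{BP}.

Several of our tools come from elsewhere. Closure under guarded swaps and stutters underlies the characterisation of locally testable tree languages by Place and Segoufin~\cite{PS}, which builds on~\cite{BS}. There the guard is a neighbourhood of bounded depth, whereas ours is an unknown automaton. Our Ramsey argument for cliques follows the comb technique for automatic graphs~\cite{BGLZ}, and the passage from cliques to colourings is a theorem of Dvo\v{r}\'ak and Kr\'al'~\cite{DK}. Regular colourings have been linked to separability of automatic relations in~\cite{BFM}. Finally, a guard could also be extracted from a colouring by Rabin's theorem on regular solutions of MSO formulas, which is the tool used in~\cite{LT}.

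\subparagraph{Outline.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:conditions} states the characterisation and proves that its conditions are necessary. Section~\ref{sec:guards} constructs guards, and Section~\ref{sec:sufficiency} uses them to prove that the conditions are sufficient. The complexity analysis in Section~\ref{sec:complexity} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

Let $\Sigma$ be a finite ranked alphabet, with ranks written in unary. A \emph{tree} is a finite or infinite term over $\Sigma$. Put $\Gamma:=\{(a,i)\mid a\in\Sigma,\ 1\le i\le \mathrm{rank}(a)\}$, and assume $\Gamma\neq\emptyset$ to avoid trivialities. We name the \emph{nodes} of a tree by words over $\Gamma$: the root is $\epsilon$, and the $i$-th child of a node $u$ labelled $a$ is $u(a,i)$. Thus the name of a node records the labels of its proper ancestors. The subtree of $t$ at $u$ is $t|_u$. A \emph{path} of $t$ is either a word $ua$, where $u$ is a leaf labelled $a$, or a word in $\Gamma^\omega$ all of whose finite prefixes are nodes. We write $\Path(t)$ for the set of paths of $t$, and $\Path(X):=\bigcup_{t\in X}\Path(t)$.

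\subsection{Contexts}

A \emph{context} is a tree in which one subtree is replaced by a hole $\Box$. The node of the hole is its \emph{spine}, and the paths avoiding the hole are its \emph{side paths}. Filling the hole with a tree or a context is written as concatenation. Contexts with nonempty spines also have infinite products $c_1c_2\cdots$, which are trees, and we put $c^\infty:=cc\cdots$. A \emph{residual} of a language $X$ is a language of the form $C^{-1}X:=\{t\mid Ct\in X\}$, where $C$ is a context.

A \emph{binary context} $P$ has two holes, a first and a second one, at incomparable nodes. We write $P[s,r]$ for the tree obtained by filling them with $s$ and $r$, and $P(r)$ for the context $P[\Box,r]$. For a finite list of trees $R=r_1\dots r_n$ we put
\[P(R):=P(r_1)P(r_2)\cdots P(r_n).\]

\subsection{Automata and types}

Throughout the paper, $L$ is a regular language recognised by a nondeterministic parity tree automaton $\A$, possibly with several initial states. A run labels nodes by states according to the transitions, including transitions for leaves. It is accepting if on every infinite path the largest priority seen infinitely often is even. We write $s\approx t$ for ``$s\in L$ if, and only if, $t\in L$''.

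The \emph{type} $\tau(t)$ of a tree is the set of states from which $\A$ has an accepting run on $t$. Let $H$ be the finite set of types of trees. A type is \emph{accepting} if its trees belong to $L$. Replacing the subtrees at any, possibly infinite, antichain of nodes by trees of the same types does not change the type. In particular, letters, contexts, and binary contexts induce operations on $H$.

The \emph{behaviour} of a context is the set of triples $(q,m,q')$ such that some run from $q$ reaches the hole in $q'$, is accepting on all side paths, and has largest priority $m$ on the way to the hole. The behaviour determines the operation on $H$. Moreover, the type of an infinite product depends only on the behaviours of its factors.

\subsection{Deterministic languages}

A set of paths is \emph{regular} if it is the union of a regular language of finite words and an $\omega$-regular language. A tree language is \emph{deterministic} if it has the form
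\[\forall K:=\{t\mid \Path(t)\subseteq K\}\]
for a regular $K$. Equivalently, it is recognised by a deterministic top-down parity automaton. The \emph{path closure} of $X$ is $\cl(X):=\forall\,\Path(X)$. If $X$ is regular, then $\Path(X)$ is effectively regular, so $\cl(X)$ is the least deterministic language containing $X$~\cite{NW,CS}.

If a context $C$ has spine $u$, then $C^{-1}\forall K$ equals $\forall(u^{-1}K)$ when all side paths of $C$ are in $K$, and is empty otherwise. Hence both classes in Theorem~\ref{thm:main} are closed under residuals.

When all letters are binary we obtain the infinite trees of~\cite{CS}. The classical setting of finite trees is covered as well, since the set of finite trees is deterministic and deterministic languages are closed under intersection.

\subsection{Games and colourings}

We use two determinacy results. In a game on a finite arena with an $\omega$-regular winning condition, one of the players has a finite-memory winning strategy, and both the winner and the strategy are computable~\cite{BL}. In a parity game on an arbitrary arena, one of the players has a positional winning strategy~\cite{EJ,GTW}.

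A finite graph has \emph{rank-width} at most $r$ if its vertices can be made the leaves of a tree of maximum degree three so that, for every edge of this tree, the adjacency matrix between the two resulting sets of vertices has rank at most $r$ over the two-element field.

\begin{theorem}[{\cite[Theorem~1]{DK}}]
\label{thm:DK}
For all $r$ and $m$ there is $k$ such that every finite graph of rank-width at most $r$ whose cliques have at most $m$ vertices is $k$-colourable.
\end{theorem}

\section{Conditions for membership}
\label{sec:conditions}

Two distinct words $u,v\in\Gamma^*$ are in \emph{conflict} if, possibly after exchanging them, one of the following holds:
\begin{description}
\item[Swap:] There are a binary context $Z$ with holes $u,v$ and trees $r,r'$ such that $Z[r,r']\not\approx Z[r',r]$.
\item[Stutter:] We have $v=uz$, and there are contexts $C,c$ with spines $u,z$ and a tree $r$ such that $Ccr\not\approx Cccr$.
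\end{description}
This defines the \emph{conflict graph} of $L$, with vertex set $\Gamma^*$. For a residual $N$ of $L$ and a binary context $P$, let
\[\Stab(N,P):=\{r\mid P(r)^{-1}N=N\}.\]
Membership in this language depends only on the type, so it is regular. Consider the following conditions.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item The conflict graph has no infinite clique.
\item For every residual $N$ of $L$ and binary context $P$, the language $\Stab(N,P)$ is deterministic.
\item If $N$ is a residual of $L$, contexts $c,c'$ have the same nonempty spine, and $c^{-1}N=c'^{-1}N=N$, then $c^\infty\in N\Leftrightarrow c'^\infty\in N$.
\item If contexts $c,c'$ have the same spine and types $g,h$ satisfy $c(g)=g$, $c(h)=h$, and $c'(g)=h$, then every residual of $L$ containing the trees of type $h$ contains the trees of type $g$.
\end{enumerate}

\begin{theorem}
\label{thm:char}
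The language $L$ is a Boolean combination of deterministic languages if, and only if, it satisfies (C1)--(C3). It is a finite union of deterministic languages if, and only if, it satisfies (C1)--(C4). If $L$ contains only finite trees, then (C2) and (C3) can be omitted from both statements.
\end{theorem}

For example, take a binary letter $f$ and leaves $a,b$. The language of finite trees with exactly one $b$ violates (C1), since any two of the words $(f,1)^i$ are in conflict. The language of trees with finitely many $b$'s has no conflicts, but it violates (C2) and (C3). The language of trees with at least one $b$ is the complement of a deterministic language, and it violates (C4).

\begin{lemma}
\label{lem:necessity}
The conditions in Theorem~\ref{thm:char} are necessary.
\end{lemma}

\begin{proof}
Let $N$ be a residual of $L$, possibly $L$ itself. Write it as a Boolean combination, resp., as the union, of $\forall K_1,\dots,\forall K_\ell$. Two paths are \emph{alike} if they belong to the same sets $K_j$. Write $s\preceq t$ if every path of $s$ is alike to a path of $t$. If $s\preceq t\preceq s$, then $s\in N\Leftrightarrow t\in N$. In the case of a union, $s\preceq t\in N$ already implies $s\in N$. For $u,v\in\Gamma^*$ write $u\sim v$ if $u^{-1}K_j=v^{-1}K_j$ for all $j$. This is a right congruence of finite index.

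For (C1), take $N=L$ and suppose that $u\sim v$. Then $u\rho$ and $v\rho$ are alike for every path $\rho$. A swap at $u,v$ only exchanges paths $u\rho$ with paths $v\rho$. A stutter replaces the paths $u\rho$, for $\rho\in\Path(cr)$, by the paths $v\rho$, and keeps some of the former. In both cases the two trees are related by $\preceq$ in both directions, so $u$ and $v$ are not in conflict. Hence a clique has at most one element in each class of $\sim$.

The other conditions use a common observation. Let contexts $c_1,\dots,c_m$ have the same spine $z$. Choose $n\ge1$ such that $z^{i+n}\sim z^i$ for all $i\ge n$, and put $E:=c_1^n\,c_1^nc_2^n\cdots c_m^n$. After the first $n$ factors, every $c_j$ occurs in $E$ at all positions modulo $n$. Therefore:
\begin{quote}
$(*)$ If $i\ge n$ and $\rho$ is a side path of some $c_j$, then $z^i\rho$ is alike to a side path of $E$.
\end{quote}

For (C2), let $X:=\Stab(N,P)$ and $r\in\cl(X)$. There are only finitely many sets of the form $u^{-1}K_j$. So we can choose $r_1,\dots,r_m\in X$ such that every path of $r$ belongs to exactly the same of these sets as some path of some $r_i$. Put $c_i:=P(r_i)$, so that $E^{-1}N=N$. By $(*)$, for every tree $s$ we have $EP(r)s\preceq EP(r_1)s\preceq EP(r)s$. Hence $P(r)^{-1}N=P(r_1)^{-1}N=N$. Thus $X=\cl(X)$.

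For (C3), take $c_1:=c$ and $c_2:=c'$. Then $E^{-1}N=N$, and $(*)$ gives $Ec^\infty\preceq Ec'^\infty\preceq Ec^\infty$.

For (C4), take $c_1:=c$ and a tree $s$ of type $g$. By $(*)$ we have $Ecs\preceq Ec's$. These trees have types $g$ and $h$, respectively, and the claim follows when $N$ is a finite union.
\end{proof}

\section{Colouring the conflict graph}
\label{sec:guards}

A \emph{guard} for $L$ is a complete deterministic finite word automaton over $\Gamma$, without an acceptance condition, in which words in conflict lead to different states. The aim of this section is the following result.

\begin{proposition}
\label{prop:guard}
If (C1) holds, then a guard exists and can be computed.
\end{proposition}

\subsection{A forbidden pattern}

We first describe conflicts in terms of pairs of types. A pair in $H^2$ is \emph{split} if exactly one of its coordinates is accepting. For $\alpha,\beta\in H^2$ write $\alpha\goes{u}\beta$ if some context with spine $u$ maps $\beta$ to $\alpha$ coordinatewise. The relation $\goes{uv}$ is the composition of $\goes{u}$ and $\goes{v}$. So these relations form a nondeterministic word automaton with states $H^2$, which we call the \emph{pair automaton}.

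Suppose that $z$ is not a prefix of $y$. For $\beta=(h,h')$ and $\gamma=(g,g')$, write $\alpha\jumps{z,y}(\beta,\gamma)$ if either
\begin{itemize}
\item $\alpha=(Z[h,g'],Z[h',g])$ for a binary context $Z$ with first hole $z$ and second hole $y$, or
\item $z=yz'$ and $\alpha\goes{y}(g',g'')\goes{z'}\beta$ for some $g''\in H$.
\end{itemize}

\begin{lemma}
\label{lem:pairs}
Suppose that $z$ is not a prefix of $y$. The words $wy$ and $wzv$ are in conflict if, and only if, there are pairs $\alpha,\beta,\gamma$ and a split pair $\iota$ such that $\iota\goes{w}\alpha\jumps{z,y}(\beta,\gamma)$ and $\beta\goes{v}\gamma$.
\end{lemma}

\begin{proof}
Given the two trees witnessing the conflict, let $\iota,\alpha,\beta,\gamma$ be the pairs of types of their subtrees at $\epsilon,w,wz,wzv$. A swap gives the first case of the definition. A stutter gives the second one, with $g,g',g''$ the types of $r,cr,ccr$.

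Conversely, compose the contexts witnessing the arrows. In the first case, swapping trees of types $g$ and $g'$ gives a conflict. In the second case we obtain a context $c$ with spine $z'v$ such that $c(g)=g'$ and $c(g')=g''$, and repeating it above a tree of type $g$ gives a conflict.
\end{proof}

A \emph{pattern} consists of pairs $\iota,\alpha,\beta,\gamma$, with $\iota$ split, and words $w,z,y$, with $z$ not a prefix of $y$, such that
\[
\iota\goes{w}\alpha,\qquad \alpha\goes{z}\alpha,\qquad \alpha\jumps{z,y}(\beta,\gamma),\qquad \beta\goes{z}\beta,\qquad \beta\goes{y}\gamma.
\]

\begin{lemma}
\label{lem:pattern}
The following are equivalent:
\begin{enumerate}
\item There is a pattern.
\item The conflict graph has an infinite clique.
\item The conflict graph has arbitrarily large finite cliques.
\end{enumerate}
\end{lemma}

\begin{proof}
For ``$1\Rightarrow2$'', Lemma~\ref{lem:pairs} shows that $wz^iy$ and $wz^jy$ are in conflict whenever $i<j$. The implication ``$2\Rightarrow3$'' is immediate.

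For ``$3\Rightarrow1$'', take a large finite clique and let $n(x)$ be the number of its elements with prefix $x$. Starting from $\epsilon$, keep appending a letter that maximises $n$. In each step the value passes from $n(x)$ to at least $(n(x)-1)/|\Gamma|$, and it eventually reaches $0$. So it strictly decreases as many times as we wish, provided that the clique is large enough. Looking at the steps where it decreases, we obtain an arbitrarily long chain of prefixes $x_1,x_2,\dots$ and elements $u_1,u_2,\dots$ of the clique such that $x_i$ is a prefix of $u_i$ but $x_{i+1}$ is not. This property is inherited by subsequences.

For $i<j$ fix two trees witnessing the conflict of $u_i$ and $u_j$. For a prefix $x$ of $u_j$, let $\lambda_{ij}(x)$ be the pair of types of their subtrees at $x$. Colour each quadruple $k<i<l<j$ by
\[\big(\lambda_{ij}(x_k),\ \lambda_{ij}(x_l),\ \lambda_{ij}(u_j)\big).\]
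By Ramsey's theorem there are eight indices, which we rename $1,\dots,8$, all of whose quadruples have the same colour $(\alpha,\beta,\gamma)$. Define $w,z,y$ by $w=x_3$, $wz=x_5$, and $wy=u_4$. The witness for $(i,j)=(6,8)$ gives $\iota\goes{w}\alpha\goes{z}\alpha$ with $\iota$ split. The witness for $(4,6)$ gives $\alpha\jumps{z,y}(\beta,\gamma)$, the one for $(2,6)$ gives $\beta\goes{z}\beta$, and the one for $(2,4)$ gives $\beta\goes{y}\gamma$.
\end{proof}

\begin{lemma}
\label{lem:colourable}
If (C1) holds, then the conflict graph is $k$-colourable for some finite $k$.
\end{lemma}

\begin{proof}
Consider the subgraph induced by the words of length at most $n$. The \emph{cone} of $x$ is the set of its vertices with prefix $x$. Decompose the cone of $x$ recursively, by joining one after another a leaf for $x$ and the decompositions of the cones of its children. Every edge of the resulting binary tree has on its lower side at most $|\Gamma|$ cones and at most one further vertex.

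By Lemma~\ref{lem:pairs} with $w=\epsilon$, the neighbours of $zv$ outside the cone of $z$ depend only on $z$ and on the relation $\goes{v}$. Thus the matrix of every cut has at most $|\Gamma|\cdot2^{|H|^4}+1$ distinct rows, and the rank-width is bounded independently of $n$. The size of cliques is bounded by Lemma~\ref{lem:pattern}. So Theorem~\ref{thm:DK} gives a number of colours $k$ that suffices for all $n$, and K\"onig's lemma yields a $k$-colouring of the whole graph.
\end{proof}

\subsection{The colouring game}

The colouring from Lemma~\ref{lem:colourable} need not be regular. To obtain a regular one we adapt the separability game of~\cite{CS}, together with its correctness proof. Consider trees without leaves in which every node also carries a colour from $\{1,\dots,k\}$. Let $\B$ be a nondeterministic parity automaton accepting those which have two nodes of the same colour in conflict. It exists by Lemma~\ref{lem:pairs}: it guesses the two nodes and the runs of the pair automaton. Let $\Delta(a,e)$ be the set of its transitions over the letter $a$ and the colour $e$.

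\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Colouring game $G^{\mathrm{col}}(L,k)$.} Round $i$ consists of four moves:
\begin{itemize}[leftmargin=4em,itemsep=0pt]
\item[{$[\mathsf P\colon e]$}] \Painter{} chooses a colour $e_i\in\{1,\dots,k\}$.
\item[{$[\mathsf I\colon a]$}] \Inp{} chooses a letter $a_i$ of positive rank.
\item[{$[\mathsf P\colon f]$}] \Painter{} chooses a selector $f_i\colon\Delta(a_i,e_i)\to\{1,\dots,\mathrm{rank}(a_i)\}$.
\item[{$[\mathsf I\colon d]$}] \Inp{} chooses a direction $d_i\in\{1,\dots,\mathrm{rank}(a_i)\}$.
\end{itemize}
\end{minipage}}
\end{center}

\noindent
A sequence of transitions $\delta_i\in\Delta(a_i,e_i)$ \emph{follows} the play if $\delta_0$ starts in the initial state, each $\delta_{i+1}$ starts in the state that $\delta_i$ sends in direction $d_i$, and $f_i(\delta_i)=d_i$ for all $i$. \Painter{} wins if no accepting sequence follows the play. This condition is $\omega$-regular.

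\begin{lemma}
\label{lem:game}
\Painter{} wins $G^{\mathrm{col}}(L,k)$ if, and only if, the conflict graph is $k$-colourable. In that case a guard can be computed.
\end{lemma}

\begin{proof}[Soundness]
Compute a finite-memory winning strategy of \Painter. Its memory is updated by the moves $(a_i,d_i)$ of \Inp, so it is a deterministic automaton over $\Gamma$. Let $\kappa(u)$ be the colour played after the moves $u$. It depends only on the memory state. It suffices to show that $\kappa$ is a proper colouring, as the memory is then a guard.

Suppose that $u,v$ are in conflict and $\kappa(u)=\kappa(v)$. These words are nodes of a common tree, which we may take without leaves. Colour this tree by $\kappa$ and fix an accepting run of $\B$ on it. Let \Inp{} walk down the tree, playing the label of the current node and then the direction $f_i(\delta_i)$, where $\delta_i$ is the transition of the run at that node. The colours played are those of the tree. So $\delta_0\delta_1\cdots$ is accepting and follows the play, a contradiction.
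\end{proof}

\begin{proof}[Completeness]
Let $\kappa$ be a proper $k$-colouring. Consider the parity game with positions $(u,q)$, where $u\in\Gamma^*$ and $q$ is a state of $\B$. The first player picks a letter $a$ and a transition $\delta\in\Delta(a,\kappa(u))$ from $q$, and loses if there is none. The second player picks a direction $d$, and the play moves to $u(a,d)$ and the state that $\delta$ sends there. The first player wins if the sequence of transitions is accepting.

A winning strategy of the first player from the initial position would describe a tree coloured by $\kappa$ and accepted by $\B$. There is no such tree, so the second player has a positional winning strategy $(u,\delta)\mapsto\mathcal P(u,\delta)$. After the moves $u$ of \Inp, let \Painter{} play the colour $\kappa(u)$ and then the selector $\mathcal P(u,\cdot)$. A sequence of transitions following the play determines a play of the parity game consistent with $\mathcal P$, so it is rejecting.
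\end{proof}

Proposition~\ref{prop:guard} follows by solving the game for $k=1,2,\dots$ until \Painter{} wins.

\section{From guards to Boolean combinations}
\label{sec:sufficiency}

In this section we prove that the conditions of Theorem~\ref{thm:char} are sufficient. We write $p\cdot u$ for the state of a guard reached from $p$ by reading $u$. A \emph{component} is a strongly connected component of its transition graph. A guard is \emph{normal} if it has the following two properties.
\begin{enumerate}[label=(N\arabic*),leftmargin=*]
\item If $u$ and $v$ lead from the initial state to the same state, then for every context $C$ with spine $u$ there is a context $C'$ with spine $v$ such that $C^{-1}L=C'^{-1}L$.
\item If a transition leaves a component $S$ and enters a state $q$, then every run from $S$ to a state reachable from $q$ uses this transition.
\end{enumerate}

\begin{lemma}
\label{lem:normal}
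From a guard one can compute a normal guard.
\end{lemma}

\begin{proof}
Adding information to the states of a guard gives a guard. There are finitely many residuals of $L$. The set $\{C^{-1}L\mid C\text{ has spine }u\}$ can be updated when a letter is appended to $u$, so we can add it to the state. This ensures (N1). Next, add to the state the list of those transitions taken so far that changed the component, as in the Karnofsky--Rhodes expansion~\cite{KR}. This list has bounded length. A component of the new automaton is an old component together with a fixed list, and a transition leaving it is recorded forever. This ensures (N2).
\end{proof}

Fix a normal guard. A \emph{$p$-context} is a context whose spine leads from the initial state to $p$. By the definition of a guard, a swap or a stutter at two nodes with the same state preserves membership in $L$, in both directions.

\subsection{Pumps}

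A \emph{$(p,q)$-pump} is a binary context whose first hole $z$ and second hole $y$ satisfy $p\cdot z=p$ and $p\cdot y=q$. Let $\Sub_{p,q}(s)$ be the set of subtrees $s|_v$ with $p\cdot v=q$, and let $\Sat_{p,q}(s)$ be the set of all trees having the type of such a subtree. The next lemma shows that an iterated pump stores a set of trees, which can then be used freely below it.

\begin{lemma}
\label{lem:pump}
Let $C$ be a $p$-context, $P$ a $(p,q)$-pump, and $R$ a nonempty list of trees.
\begin{enumerate}[label=(\alph*)]
\item The residual $(CP(R))^{-1}L$ depends only on the set of entries of $R$.
\item If $r,r'$ are entries of $R$ and the spine of a context $c$ leads from $p$ to $q$, then $CP(R)\,c\,r\approx CP(R)\,c\,r'$.
\item Let $r\in\cl(\Sat_{p,q}(s))$, and assume that (C2) holds or that $r$ is finite. Then $CP(R)\,s\approx CP(Rr)\,s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the entries of $R$ sit at pairwise incomparable nodes with state $q$, so swaps permute them. Stutters duplicate an entry or remove a duplicate.

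For (b), abbreviate $CP(R)\,c\,r$ by $\langle R\mid r\rangle$. By (a), a swap, and (a) again,
\[\langle R\mid r\rangle\approx\langle Rr'\mid r\rangle\approx\langle Rr\mid r'\rangle\approx\langle R\mid r'\rangle.\]

For (c), suppose first that $r\in\Sub_{p,q}(s)$, so that $s=cr$ with $c$ as in (b). Let $r_0$ be an entry of $R$. Alternating (a) and swaps, we get
\[\langle R\mid r\rangle\approx\langle Rr_0\mid r\rangle\approx\langle Rr\mid r_0\rangle\approx\langle Rrr\mid r_0\rangle\approx\langle Rrr_0\mid r\rangle\approx\langle Rr\mid r\rangle.\]
In general, let $U$ be the list $R$ extended by finitely many members of $\Sub_{p,q}(s)$ realising all the types in that set. By the special case and (a), it suffices to show that $CP(U)s\approx CP(Ur)s$. Put $N:=(CP(U))^{-1}L$ and $X:=\Stab(N,P)$. We show that $r\in X$. By (a), $X$ contains the entries of $U$, and hence all of $\Sat_{p,q}(s)$. So $r\in\cl(X)$, and under (C2) we are done.

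Suppose instead that $r$ is finite. Since $r\in\cl(X)$, for every node $v$ of $r$ there is a tree $r_v\in X$ in which $v$ is a node with the same label as in $r$. Let $V$ be the list of these trees, with one entry for each $v$ and with $r_\epsilon$ first. Then $(CP(UV))^{-1}L=N$. Go through the nodes $v\neq\epsilon$ of $r$ in order of length, each time swapping the subtree at $v$ of the first entry with the subtree at $v$ of the entry $r_v$. This gives the first entry the correct label at $v$, and does not affect the nodes treated before. The resulting list $V'$ therefore starts with $r$. All these swaps are at nodes with equal states, so $(CP(UV'))^{-1}L=N$. By (a) also $(CP(UV'r))^{-1}L=N$. Hence $P(r)^{-1}N=N$.
\end{proof}

Under (C4), arbitrary entries can be removed from a list without leaving $L$.

\begin{lemma}
\label{lem:remove}
Let $C,P,R$ be as in Lemma~\ref{lem:pump}, and assume (C4). For all trees $r$ and $s$, if $CP(Rr)s\in L$, then $CP(R)s\in L$.
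\end{lemma}

\begin{proof}
Let $c:=P(r_0)$ for an entry $r_0$ of $R$, and choose $n\ge1$ such that $c^n$ acts idempotently on $H$. The contexts $e:=c^{2n}$ and $e':=c^nP(r)c^{n-1}$ have the same spine. The types $g:=\tau(c^ns)$ and $h:=e'(g)$ are both fixed by $e$. By Lemma~\ref{lem:pump}(a) we have $CP(R)e'c^ns\in L$. So (C4) gives $CP(R)c^ns\in L$, and Lemma~\ref{lem:pump}(a) gives $CP(R)s\in L$.
\end{proof}

\subsection{Profiles}

The \emph{$p$-profile} of a tree $t$ consists of $\tau(t)$ and the set of all tuples
\[\big(p\cdot v,\ a,\ \tau(t_1),\dots,\tau(t_n)\big),\qquad\text{where } t|_v=a(t_1,\dots,t_n).\]
There are finitely many $p$-profiles. The trees with a given one form an effectively regular language, since the definition can be written in MSO. Write $s\sqsubseteq_p t$ if every path of $s$ is a path of some tree with the same $p$-profile as $t$. Trees with the same $p$-profile have the same sets $\Sat_{p,q}$. Hence
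\begin{equation}
\label{eq:cover}
s\sqsubseteq_p t\quad\text{implies}\quad \Sub_{p,q}(s)\cup\Sub_{p,q}(t)\subseteq\cl(\Sat_{p,q}(t))\quad\text{for all } q.
\end{equation}

Let $S$ be the component of $p$, and give each node $v$ the state $p\cdot v$. A node with state in $S$ is an \emph{exit}, a \emph{step}, or a \emph{fork} if, respectively, none, exactly one, or at least two of its children have states in $S$. This depends only on its state and label. The \emph{trunk} of a tree starts at the root and passes from every step to its child with state in $S$. It is infinite, or it ends in an exit or a fork. A \emph{side node} is a node outside the trunk whose parent is a step or a fork of the trunk. Every side node has a sibling with state in $S$.

\begin{lemma}
\label{lem:exit}
Let $t,t'$ have the same $p$-profile, and let the trunk of $t$ end in an exit with state $q$ and subtree $a(t_1,\dots,t_n)$. Then the trunk of $t'$ ends in an exit with state $q$ and subtree $a(t'_1,\dots,t'_n)$, where $t_i$ and $t'_i$ have the same $q_i$-profile for $q_i:=q\cdot(a,i)$.
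\end{lemma}

\begin{proof}
The nodes with states in $S$ form a prefix-closed set, so in $t$ they are exactly the nodes of the trunk. Thus no tuple of the profile describes a fork, and exactly one describes an exit. It follows that in $t'$ the nodes with states in $S$ also form the trunk, which ends in an exit with this tuple. In particular $\tau(t_i)=\tau(t'_i)$. By (N2), the tuples arising in $t_i$, and likewise those arising in $t_i'$, are exactly the tuples of the common profile whose state is reachable from $q_i$.
\end{proof}

The following lemma is the core of the proof. The idea is to use (N1) to create pumps in the context \emph{above} two trees, and to store in them all the side subtrees that we need.

\begin{lemma}
\label{lem:main}
Let $s\sqsubseteq_p t$, and assume that
\begin{enumerate}[label=(\roman*)]
\item both (C2) and (C3) hold, or both $s$ and $t$ are finite; and
\item $t\sqsubseteq_p s$, or (C4) holds.
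\end{enumerate}
Then $Ct\in L$ implies $Cs\in L$ for every $p$-context $C$.
\end{lemma}

\begin{proof}
We use induction on the number of states reachable from $p$. Take a path of $s$ that contains its trunk, and a tree $t'$ which has this path and the $p$-profile of $t$. Then $s$ and $t'$ have the same trunk, with the same labels, and hence the same side nodes. Moreover, $\tau(t')=\tau(t)$. Assume that $Ct\in L$.

\emph{The exit.} Suppose that the common trunk ends in an exit $x$ with state $q$. We claim that
\begin{equation}
\label{eq:exit}
C'(t'|_x)\in L\quad\text{implies}\quad C'(s|_x)\in L\quad\text{for every $q$-context $C'$.}
\end{equation}
Write $s|_x=a(s_1,\dots,s_n)$ and $q_i:=q\cdot(a,i)$. By Lemma~\ref{lem:exit}, the trunk of $t$ ends in an exit with state $q$, whose subtree $a(t_1,\dots,t_n)$ has the type of $t'|_x$. Let $\rho$ be a path of $s_i$. Then $x(a,i)\rho$ is a path of some tree with the $p$-profile of $t$. The trunk of that tree ends in $x$, so by Lemma~\ref{lem:exit} its subtree at $x(a,i)$ has the $q_i$-profile of $t_i$. This shows that $s_i\sqsubseteq_{q_i}t_i$. Symmetrically, $t\sqsubseteq_p s$ implies $t_i\sqsubseteq_{q_i}s_i$. Since $p$ is not reachable from $q_i$, the induction hypothesis lets us replace $t_i$ by $s_i$, one index at a time. This proves~\eqref{eq:exit}.

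\emph{Creating pumps.} Let $p_1,\dots,p_m$ be the states of the side nodes. For each $j$ choose a side node $y_j$ with state $p_j$. It has a sibling with state in $S$, and we extend this sibling to a word $z_j$ with $p\cdot z_j=p$. Every context with spine $z_j$ has $y_j$ as a node, so it has the form $P(r)$ for a $(p,p_j)$-pump $P$.

Let $w$ be the spine of $C$. By (N1) applied to $w$ and $wz_1\cdots z_m$, we may replace $C$, without changing $C^{-1}L$, by a context
\[C_0\,P_1(r_1)\cdots P_m(r_m),\]
where $C_0$ is a $p$-context and $P_j$ is a $(p,p_j)$-pump. Let $R_j$ be a finite list of members of $\Sub_{p,p_j}(s)\cup\Sub_{p,p_j}(t)$ realising all the types in this set, and put
\[B:=C_0\,P_1(r_1R_1)\cdots P_m(r_mR_m).\]
In $Ct$, the tree below the $j$-th block of pumps contains $t$ at a node with state $p$, and this remains so when the lists grow. So by~\eqref{eq:cover} and Lemma~\ref{lem:pump}(c) we can add the entries of the lists $R_j$ one by one. This gives $Bt\in L$.

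If $t\sqsubseteq_p s$, the same argument gives $Cs\approx Bs$. If (C4) holds, then $Bs\in L$ implies $Cs\in L$ by Lemma~\ref{lem:remove}. In either case it remains to prove that $Bs\in L$.

\emph{Changing the side subtrees.} In both $s$ and $t'$, replace the subtree at every side node with state $p_j$ by an entry of $R_j$ of the same type. For $t'$ this is possible because it has the profile of $t$. The resulting trees $\tilde s$ and $\tilde t$ have the types of $s$ and $t$. So $B\tilde t\in L$, and we need to show that $B\tilde s\in L$. By Lemma~\ref{lem:pump}(b), below $B$ we may exchange one entry of $R_j$ for another at any finite number of side nodes with state $p_j$. If the trunk ends in a fork, this turns $\tilde t$ into $\tilde s$. If it ends in an exit, we additionally apply~\eqref{eq:exit}.

Finally, suppose that the trunk is infinite, so that (C3) holds by (i). Cut the two trees along the trunk as $\tilde s=c_1c_2\cdots$ and $\tilde t=c_1'c_2'\cdots$, where $c_i$ and $c_i'$ have the same spine, of length one. By Lemma~\ref{lem:pump}(b), for every $n$ the contexts $Bc_1\cdots c_n$ and $Bc'_1\cdots c'_n$ give the same residual $N_n$ of $L$. Colour each pair $i<j$ by $N_i$ and the behaviours of $c_{i+1}\cdots c_j$ and $c'_{i+1}\cdots c'_j$. By Ramsey's theorem there is an infinite homogeneous set $n_0<n_1<\cdots$. Put
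\[N:=N_{n_0},\qquad c:=c_{n_0+1}\cdots c_{n_1},\qquad c':=c'_{n_0+1}\cdots c'_{n_1}.\]
Then $c^{-1}N=c'^{-1}N=N_{n_1}=N$. By homogeneity, $c^\infty$ has the type of $c_{n_0+1}c_{n_0+2}\cdots$, and similarly for $c'$. Therefore, using (C3) in the middle,
\[B\tilde t\in L\iff c'^\infty\in N\iff c^\infty\in N\iff B\tilde s\in L.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Necessity is Lemma~\ref{lem:necessity}. For sufficiency, take a normal guard given by Proposition~\ref{prop:guard} and Lemma~\ref{lem:normal}, with initial state $p$. Let $T_1,\dots,T_n$ be the nonempty classes of trees with equal $p$-profiles. Each is contained in $L$ or disjoint from it. For $t\in T_i$, the relation $s\sqsubseteq_p t$ means that $s\in\cl(T_i)$. If $L$ contains only finite trees and $T_i\subseteq L$, then every tree in $\cl(T_i)$ is finite by K\"onig's lemma. So assumption (i) of Lemma~\ref{lem:main} holds in both applications below.

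Under (C4), Lemma~\ref{lem:main} with $C=\Box$ shows that $T_i\subseteq L$ implies $\cl(T_i)\subseteq L$. Hence $L$ is the union of these path closures. Without (C4), we claim that
\begin{equation}
\label{eq:combination}
L=\bigcup_{i\colon T_i\subseteq L}\Big(\cl(T_i)\setminus\bigcup_{j\colon \cl(T_j)\cap T_i=\emptyset}\cl(T_j)\Big).
\end{equation}
The $i$-th term contains $T_i$, which gives one inclusion. Conversely, let $s$ belong to the $i$-th term, and let $T_j$ be its class. Since $s\in\cl(T_j)$ has not been removed, there is a tree $t\in\cl(T_j)\cap T_i$. Then $s\sqsubseteq_p t\sqsubseteq_p s$ and $t\in L$, so $s\in L$ by Lemma~\ref{lem:main}.
\end{proof}

All steps of this construction are effective, so both representations can be computed.

\section{Complexity}
\label{sec:complexity}

The conditions of Theorem~\ref{thm:char} do not mention the guard, so the decision procedures need not construct it.

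\subsection{Finite trees}

By the \emph{tables} of $H$ we mean the complete tables of the operations induced by the letters, together with the set of accepting types.

\begin{lemma}
\label{lem:ptime}
Conditions (C1) and (C4) can be decided in time polynomial in the size of the tables of $H$.
\end{lemma}

\begin{proof}
The transitions of the pair automaton can be read off the tables. For (C1), by Lemma~\ref{lem:pattern} we look for a pattern, trying all $\iota,\alpha,\beta,\gamma$. The existence of $w$ is a reachability question. For $z$ and $y$, follow their longest common prefix with four runs, one for each of the remaining requirements, starting in $(\alpha,\alpha,\beta,\beta)$. After this prefix there are two cases.

In the first case $y$ ends. Then the fourth run must be in $\gamma=(g,g')$, the second run must be in a pair with first coordinate $g'$, and the first three runs continue along a common nonempty word to $(\alpha,\beta,\beta)$.

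In the second case $z$ and $y$ continue with $(a,i)$ and $(a,j)$, where $i\neq j$. The second run then splits into two runs, according to two entries of the table of $a$ that agree outside the arguments $i$ and $j$. Three runs continue along the rest of $z$ to $(\alpha,\beta,\beta)$. Independently, two runs continue along the rest of $y$ to $((g',g),\gamma)$.

All of these are reachability questions in products of at most four copies of the pair automaton.

Condition (C4) fails if, and only if, there are types $g,h$ and a word $z$ such that $(h,g)\goes{z}(h,g)$ and $(h,h)\goes{z}(g,g)$, and $(h,g)$ is reachable from a split pair whose first coordinate is accepting. This again reduces to reachability.
\end{proof}

A deterministic bottom-up automaton, given by its complete transition table, is a nondeterministic parity automaton whose priorities are all odd. The type of a finite tree is a singleton, and the type of an infinite tree is empty. So the tables of $H$ are computable in polynomial time (we may assume that there are at least two states). Theorem~\ref{thm:char} and Lemma~\ref{lem:ptime} now give the following.

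\begin{theorem}
\label{thm:finite}
For deterministic bottom-up automata over finite trees, both membership problems are in \PTIME.
\end{theorem}

\subsection{Infinite trees}

Call a parity automaton \emph{small} if it has exponentially many states and polynomially many priorities in the size of $\A$. Having a given type is expressed by an alternating parity automaton of polynomial size, and hence by a small nondeterministic one~\cite{MuS}. Emptiness of a small automaton, or of the intersection of two, can be decided in exponential time~\cite{GTW}. Thus $H$ and its tables are computable in exponential time, and Lemma~\ref{lem:ptime} takes care of (C1) and (C4).

There are exponentially many behaviours of contexts, and they are generated under composition by those with spines of length at most one. So they can be listed in exponential time. The same holds for pairs of behaviours of contexts with a common nonempty spine. A residual, viewed as a set of types, is determined by a behaviour, and so is the type of $c^\infty$. Hence (C3) can be checked in exponential time.

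A binary context consists of three contexts joined at one letter, whose other arguments matter only through their types. So we can list all the languages $\Stab(N,P)$, as sets of types, in exponential time. Applying the general test of~\cite{NW} to them would cost a second exponential. The next lemma avoids this, and thereby decides (C2).

\begin{lemma}
\label{lem:dettest}
Let $X$ be the language of trees whose types lie in a given subset of $H$. Whether $X$ is deterministic can be decided in time exponential in the size of $\A$.
\end{lemma}

\begin{proof}
Assume that $X\neq\emptyset$. It has exponentially many residuals. For every residual $Y$ and every letter $a$ labelling the root of some tree in $Y$, fix one such tree $t_{Y,a}$. Only the types of its immediate subtrees will matter. Let $c_{Y,a,i}$ be $t_{Y,a}$ with its $i$-th immediate subtree replaced by a hole.

Read a path $\rho$ with the following deterministic transducer, starting in the state $X$. On a letter $(a,i)$ in the state $Y$, output $c_{Y,a,i}$ and move to the nonempty residual $c_{Y,a,i}^{-1}Y$. On a leaf letter $a$, output $a$. In both cases reject if $t_{Y,a}$ is undefined. If $\rho$ is not rejected, the product of the outputs is a tree $t_\rho$ having $\rho$ as a path. Let $K$ be the set of non-rejected paths with $t_\rho\in X$.

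The set $K$ is recognised by a small deterministic automaton. Indeed, for each state $q$ of $\A$, the property $q\in\tau(t_\rho)$ is checked on the output of the transducer by a nondeterministic word automaton with the states of $\A$. Determinise these automata and run them in parallel with the transducer. Acceptance becomes a Muller condition on polynomially many colours, which a latest appearance record turns into a parity condition~\cite{GTW}.

We claim that $X$ is deterministic if, and only if, $X=\forall K$. One direction is clear. For the other, let $X=\forall K'$ with $K'=\Path(X)$. Clearly $K\subseteq K'$. Let $\rho$ be a path of a tree $t\in X$. Suppose that the transducer has read a prefix $u\in\Gamma^*$ of $\rho$ and has output the context $C$. Its state $C^{-1}X$ is nonempty, so all side paths of $C$ are in $K'$ and $C^{-1}X=\forall(u^{-1}K')$. This residual contains $t|_u$, so the next letter of $\rho$ is not rejected. Thus $t_\rho$ is defined. Each of its paths is either $\rho$ or a side path of such a context $C$, so $t_\rho\in X$. Hence $K=K'$.

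Finally, the equality $X=\forall K$ is tested by intersecting the automaton for each type with $\forall K$ or with its complement. Both of these languages have small automata.
\end{proof}

\begin{theorem}
\label{thm:exptime}
For nondeterministic parity automata, both membership problems are \EXPTIME-complete. They are hard already for languages of finite trees.
\end{theorem}

\begin{proof}
We have shown how to check (C1)--(C4) in exponential time. For the lower bound we reduce from universality of nondeterministic automata over finite trees, which is \EXPTIME-hard~\cite{Seidl,TATA}. Let $M$ be the given language of finite trees over $\Sigma$. Let $M'$ be the language of finite trees over $\Sigma'=\{f,a,b\}$ with exactly one $b$, which violates (C1). With a fresh binary letter $\#$, let $L$ consist of the trees $\#(s,t)$ such that $s$ and $t$ are finite trees over $\Sigma$ and $\Sigma'$, respectively, and $s\in M$ or $t\in M'$. An automaton for $L$ is computable in polynomial time.

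If $M$ is universal, then $L$ is deterministic. Otherwise, for a finite tree $s\notin M$ over $\Sigma$, the residual $\#(s,\Box)^{-1}L$ equals $M'$. Then $L$ is not even a Boolean combination of deterministic languages.
\end{proof}

Theorems~\ref{thm:finite} and~\ref{thm:exptime}, together with the effective construction of Section~\ref{sec:sufficiency}, establish Theorem~\ref{thm:main}.

\end{document}
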